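# Exact Ferromagnetism and Spin Gap in the Ring-Like Structure of a Two-Subband System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interior of the ring-like structure in the phase diagram of a two-subband electron system is proved to be ferromagnetic, in the model that retains the four crossing levels and their full Coulomb interaction. For every well shape, the spin-polarized state is an exact ground state over an explicit range of subband detuning. This range stays finite at zero Zeeman energy and survives weak bounded disorder. In its core the spin gap is exactly the Zeeman energy. For parabolic wells, the ring's half-width is found with vanishing relative error as the well becomes thin or the Landau index large. For a parabolic GaAs well at $\nu=6$ and 4.55 T, the half-width lies between 0.52 and 1.35 meV, and the active levels are at least 89% polarized at the ring center at 400 mK.

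PACS numbers: 73.43.Nq, 73.43.Cd, 75.10.Lp

When two subbands of a quantum well are occupied, their Landau levels (LLs) can be made to cross by changing the field or the density. Near such crossings the resistivity forms rings in the density–field plane [1,2]. Zhang, Scott, and Jiang detected nuclear magnetic resonance (NMR) inside the $\nu=6$ ring, up to 400 mK, and found none on either side of it [3]. They took this as evidence for a ferromagnet with collective spin excitations. They also suggested that a spin-density-wave instability [4] might contribute to the nuclear relaxation.

Theories of the rings have relied on mean-field approximations. Apalkov and Portnoi had already found, in Hartree–Fock theory at $\nu=4$, a ferromagnet separated from two singlet phases by sharp transitions [5]. Related crossings were classified in Ref. [6]. Spin density functional theory later gave spin-polarized rings in agreement with experiment [7]. Exact results on flat bands show that a polarized state minimizes a positive density–density interaction [8]. Applied to a ring, that argument reaches only detunings up to the bare Zeeman energy, so it gives the width of the noninteracting ring.

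To decide whether interactions really widen the ferromagnetic region, one needs a lower bound on the energy of every competing state, including correlated and nonuniform ones. In this paper we obtain such a bound by comparing the Coulomb Hamiltonian with a local problem of 16 states. To our knowledge it is the first proof of this widening. Local operator inequalities were used for Hubbard ferromagnets by Tasaki [9], and splitting the Coulomb potential into length scales goes back to Fefferman and de la Llave [10]. Our additional step uses the integer spectrum of LL occupation numbers to turn a quadratic charging energy into a linear one.

The system is a well of arbitrary shape in a perpendicular field. Level $a$ is LL $N\ge1$ of the lowest subband, and level $b$ is LL 0 of the second subband. Their real envelopes are $\chi_a(z)$ and $\chi_b(z)$. At $\nu=2N+2$, two of the four spin-resolved levels are filled; the ring of Ref. [3] has $N=2$. As in Ref. [5], lower levels are frozen and higher ones are dropped. Lengths are in units of the magnetic length $\ell$, energies are in units of $e^2/\epsilon\ell$, and $k_B=1$.

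Let $|F\rangle$ be the state on the infinite plane with both spin-up levels full. We allow any finite number of spin-down electrons and spin-up holes, and denote half their total number by $K$. Let $\rho_a,\rho_b$ be the densities of the two levels minus $1/2\pi$, and let $\rho_x=\sum_{\rm spin}(\psi_a^\dagger\psi_b+{\rm h.c.})$. These carry the profiles $p_a=\chi_a^2$, $p_b=\chi_b^2$, $p_x=\chi_a\chi_b$. With $m_j(\mathbf R)=2\pi\rho_j(\mathbf R)$ and $\int_R=\int d^2R/2\pi$,

$$
H=H_C+\int_R(\varepsilon_am_a+\varepsilon_bm_b)+E_ZK,\qquad
H_C=\frac12\int\!\frac{d^2q}{(2\pi)^2}\sum_{i,j\in\{a,b,x\}}V_{ij}(q)\,\rho_i^\dagger(\mathbf q)\rho_j(\mathbf q). \tag{1}
$$

Since $1/(q^2+k^2)=\int_0^\infty e^{-s(q^2+k^2)}ds$, the Coulomb matrix is

$$
V(q)=4\pi\int_0^\infty ds\,e^{-sq^2}G(s),\qquad
G_{ij}(s)=\int\frac{dk}{2\pi}\,e^{-sk^2}\,\hat p_i^*(k)\hat p_j(k). \tag{2}
$$

All scattering among the four levels is kept, including the transfer of pairs between subbands. Normal ordering, the Hartree potential, and exchange with frozen levels give spin-independent one-body terms. By translation and rotation symmetry these only shift the $\varepsilon_j$. Thus $\varepsilon_j$ is the midpoint of the exchange-split level $j$, measured from the chemical potential, and $\Delta=\varepsilon_a-\varepsilon_b$ is the detuning. We let the $\varepsilon_j$ depend on $\mathbf R$, which includes any $z$-independent disorder potential. In all cases $H|F\rangle=0$.

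To set up the comparison, call a positive semidefinite $2\times2$ matrix $Q_s$ and a number $y_s\ge0$ *admissible* if

$$
V(q)\ge4\pi\int_0^\infty ds\,e^{-sq^2}\,(Q_s\oplus y_s)\quad\text{for all }q. \tag{3}
$$

Delta functions in $s$ are allowed, and we write $Q_s(d)=d^TQ_sd$. In a symmetric well, the $ab$ block $G^e$ of $G$ and the entry $G_{xx}$ satisfy Eq. (3) with equality.

In any well, $G(s)$ is positive definite, because a linear relation among the $p_i$ would force the continuous ratio $\chi_b/\chi_a$ to be constant. Hence $\kappa_s^2=G_{xe}(G^e)^{-1}G_{ex}/G_{xx}<1$. By the Cauchy–Schwarz inequality, $(1-\kappa_s)G^e$ and $(1-\kappa_s)G_{xx}$ are admissible.

Define the smeared densities $D_i=\int d^2r\,s^{-1}e^{-|\mathbf r-\mathbf R|^2/2s}\rho_i(\mathbf r)$. Equation (3) and Parseval's identity give

$$
H_C\ge\int_R\int_0^\infty ds\,\big[Q_s(D_a,D_b)+y_sD_x^2\big]. \tag{4}
$$

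Now label the orbitals by their angular momentum $l$ about $\mathbf R$. Let $n_{jl}\in\{0,1,2\}$ be their occupations, and let $X_l=\sum_{\rm spin}(a_l^\dagger b_l+{\rm h.c.})$. The $X_l$ commute with one another and have eigenvalues $0,\pm1,\pm2$. Only $l=0$ orbitals are nonzero at $\mathbf R$, so $m_j=n_{j0}-1$. Rotation symmetry gives

$$
D_j=\sum_l\lambda_{jl}(n_{jl}-1)\quad(j=a,b),\qquad D_x=\sum_{l\ge0}\lambda_{xl}X_l .
$$

Because the Gaussian is positive and normalized, $\lambda_{jl}\ge0$ and $\sum_l\lambda_{jl}=1$ for $j=a,b$. Write $\lambda_i=\lambda_{i0}$, $\eta=\sum_{l\ge1}\lambda_{xl}$, and $t=s/(1+s)$. The standard Laguerre integrals give

$$
\lambda_b=\frac1{1+s},\qquad
\lambda_a=\lambda_b\sum_{k=0}^N\Big[\tbinom Nk t^k(1-t)^{N-k}\Big]^2,\qquad
\lambda_{xl}=\frac{\binom{N+l}{l}^{1/2}\,t^l}{(1+s)^{N+1}} . \tag{5}
$$

The local charging and exchange energies are

$$
U(m_a,m_b)=\int ds\,\min\{Q_s(d):\ |d_j-\lambda_jm_j|\le1-\lambda_j,\ j=a,b\},
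$$

$$
J_1=\int ds\,y_s(\lambda_x-2\eta)_+^2,\qquad
J_2=2\int ds\,y_s(\lambda_x-\eta)_+^2,\qquad
\Omega=\int ds\,Q_s(\lambda_a,-\lambda_b). \tag{6}
$$

Here $(\cdot)_+$ is the positive part. Put $U_a=U(1,0)$, $U_b=U(0,1)$, $U_+=U(1,1)$, and $A=U(1,-1)\le\Omega$. Finally, put

$$
W=A+\sqrt{\Omega^2+2\Omega J_2}-\Omega . \tag{7}
$$

As $s\to0$, $\lambda_i\to1$ and $\eta\to0$. With the admissible pair given above, all these constants are therefore strictly positive in every well.

**Theorem 1.** *Let $0\le Z\le E_Z$. Suppose that at every point $\mathbf R$*

$$
\begin{aligned}
|\varepsilon_a|&\le U_a+J_1+Z/2, & |\varepsilon_b|&\le U_b+J_1+Z/2,\\
|\varepsilon_a+\varepsilon_b|&\le U_++Z, & |\varepsilon_a-\varepsilon_b|&\le W+Z .
\end{aligned} \tag{8}
$$

*Then $H\ge(E_Z-Z)K$. In particular $|F\rangle$ is a ground state, and it is unique and gapped if $Z<E_Z$.*

*Proof.* Fix $\mathbf R$. The four $l=0$ modes span 16 states, with spin $S_z^{\rm loc}$. Put $k=1-S_z^{\rm loc}$, so that $K=\int_Rk$.

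The commuting $X_l$ obey $|D_x|\ge(\lambda_x|X_0|-2\eta)_+$. Hence $\int ds\,y_sD_x^2\ge f(X_0)$, where $f=0,\ J_1,\ 2J_2$ for $|X_0|=0,1,2$.

The operator $E=\int ds\,Q_s(D_a,D_b)$ is diagonal in the $n_{jl}$. We have $D_j=\lambda_jm_j+e_j$, where $e_j$ involves only $l\ne0$ and $|e_j|\le1-\lambda_j$. Thus $E\ge U(m_a,m_b)$. By Eq. (4) it suffices to show that

$$
E+f(X_0)+\varepsilon_am_a+\varepsilon_bm_b+Zk\ge0 . \tag{9}
$$

This operator conserves every occupation with $l\neq0$. Fix these occupations and consider the 16 local states.

- The three triplet states have $m_a=m_b=0$, so Eq. (9) holds.
- The same is true of the singlet with one electron in each level.
- The eight states with one or three electrons have $X_0^2=1$ and $k\ge1/2$. The first two conditions in Eq. (8) apply.
- The empty and full states have $X_0=0$ and $k=1$. The third condition applies.

Two states remain, with both electrons in $a$ or both in $b$. They have $k=1$ and are mixed by pair transfer. Since $X_0^2=2\begin{pmatrix}1&1\\1&1\end{pmatrix}$ on this pair, their block is

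$$
\begin{pmatrix}E_++J_2+\Delta+Z&J_2\\J_2&E_-+J_2-\Delta+Z\end{pmatrix},\qquad
E_\pm=\int ds\,Q_s\big(e\pm(\lambda_a,-\lambda_b)\big).
$$

We know that $E_\pm\ge A$. The parallelogram law also gives $E_++E_-\ge2\Omega$.

By lowering the diagonal entries, we may assume that $Z=0$ and $|\Delta|\le W$. Each diagonal entry is then at least

$$
u_0=A+J_2-W=\Omega+J_2-\sqrt{\Omega^2+2\Omega J_2}\ge0,
$$

and their sum is at least $2(\Omega+J_2)$. The number $u_0$ is the smaller root of $u(2\Omega+2J_2-u)=J_2^2$. The product of the diagonal entries is therefore at least $J_2^2$, and the block is positive semidefinite. ∎

The polygon (8) has a nonempty interior even at $E_Z=0$. It thus contains a range of chemical potentials and a range of detunings in which exchange alone protects the ferromagnet.

To locate the two sides of the ring, take uniform $\varepsilon_j$ and fix the filling. On neutral states $H=H_C+\Delta L+E_ZK$, where $L=\int_Rm_a$ counts electrons moved from $b$ to $a$. The detunings for which $H\ge0$ form an interval. Let $\Delta_c$ be the distance of either end from zero. Define

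$$
A_0=\int ds\,(2\lambda_b-1)_+^2\min_cQ_s(c,1),\qquad \Delta_0=\min\{W,\ A_0+2J_1\},
$$

$$
C=\int ds\,(G_{aa}+G_{bb}-2G_{ab}),\qquad X=2\int ds\,\frac{G_{xx}}{(1+2s)^{N+1}} . \tag{10}
$$

Here $C$ is the capacitive energy of moving charge between the subbands, and $X$ is the intersubband exchange energy. Note that $A,U_b,U_+\ge A_0$.

A *droplet* of size $M$ is the subspace in which only the first $M$ guiding-center orbitals of each level may differ from $|F\rangle$. We compress $H$ to this subspace. The polarization of the droplet is $P=\langle S_z\rangle/M=1-\langle K\rangle/M$.

**Theorem 2.** *In every well,*

$$
\Delta_0\le\Delta_c-E_Z\le C+X . \tag{11}
$$

*Let $w=C+X-\Delta_0$. If $|\Delta|>E_Z+C+X$, the neutral ground states of a droplet obey*

$$
\limsup_{M\to\infty}|P|\le\frac{w}{|\Delta|-E_Z-\Delta_0}.
$$

The upper limit in Eq. (11) is the Hartree–Fock boundary of Ref. [5] with the capacitive term included. The lower limit and the polarization bound are new.

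*Proof.* Choose $\varepsilon_a=\theta(J_1+Z/2)$ and $\varepsilon_b=-\theta(A_0+J_1+Z/2)$ with $|\theta|\le1$. These satisfy the first three conditions in Eq. (8), and they realize every $|\Delta|\le\Delta_0+Z$. Taking $Z=E_Z$ proves the lower bound.

For the upper bound, move all $M$ electrons of the droplet from $b{\uparrow}$ to $a{\downarrow}$. The one-particle matrix of $\rho_i(\mathbf q)$ is $f_i(\mathbf q)\otimes\tau_{\mathbf q}$, where $\tau_{\mathbf q}$ translates the guiding center. With $\xi=q^2/2$, the nonzero form factors are

$$
f_a=L_N(\xi)e^{-\xi/2},\qquad f_b=e^{-\xi/2},\qquad |f_x|^2=\xi^Ne^{-\xi}/N!.
$$

Let $\Pi$ project on the first $M$ guiding-center orbitals. At fixed $\mathbf q$, $\tau_{\mathbf q}$ changes the orbital index $n$ by $O(\sqrt n)$ in the root-mean-square sense. Therefore

$$
M^{-1}\|[\tau_{\mathbf q},\Pi]\|_{\rm HS}^2\to0, \tag{12}
$$

and this ratio never exceeds 2. Wick's theorem gives three contributions to $\langle H_C\rangle$.

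- Intralevel exchange is $o(M)$, by Eq. (12) and dominated convergence.
- Interlevel exchange is $M\int d^2q\,V_{xx}|f_x|^2/(2\pi)^2=MX$.
- The direct term is $M/4\pi$ times the average of $V_{aa}f_a^2+V_{bb}f_b^2-2V_{ab}f_af_b$ over the probability measure $|{\rm tr}\,\Pi\tau_{\mathbf q}|^2d^2q/2\pi M$.

The function being averaged is bounded and tends to $4\pi C$ at $q=0$. The Fourier transform of the measure is ${\rm tr}(\Pi\tau\Pi\tau^\dagger)/M$, which tends to 1 by Eq. (12). The measure thus concentrates at $q=0$, and the direct term is $MC+o(M)$.

The trial energy is $M(C+X+E_Z+\Delta)+o(M)$. Moving electrons from $a{\uparrow}$ to $b{\downarrow}$ instead reverses the sign of $\Delta$. This proves the upper bound.

Finally, let $\delta=|\Delta|-E_Z-C-X>0$, and take $\Delta<0$; the other sign is symmetric. The lower bound at $E_Z=0$ gives $H_C\ge\Delta_0L$. Also $K\ge L$, so $H\ge-(\delta+w)L$. Comparison with the trial state gives $\langle L\rangle\ge M\delta/(\delta+w)-o(M)$. The Pauli principle gives $|S_z|\le M-L$, which completes the proof. ∎

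The two bounds merge in parabolic wells, the type of well used in Ref. [2]. Let $\chi_a^2$ have variance $\sigma^2$. Then

$$
(\hat p_a,\hat p_b,|\hat p_x|)=(1,\ 1-k^2\sigma^2,\ |k|\sigma)\,e^{-k^2\sigma^2/2}.
$$

With $v=1+s/\sigma^2$ one finds $G_{aa}=(4\pi\sigma^2v)^{-1/2}$, $G_{xx}=G_{aa}/2v$, $C=\sigma/(4\sqrt\pi)$, and

$$
G^e(d)=G_{aa}\Big[d_a+\Big(1-\frac1{2v}\Big)d_b\Big]^2+\frac{G_{aa}}{2v^2}\,d_b^2 . \tag{13}
$$

The levels cross when the subband spacing is $N\hbar\omega_c$, which fixes $\sigma^2=1/2N$.

**Theorem 3.** *In a parabolic well, let $\sigma\to0$ with $N\sigma^2\le1/2$. Then $\Delta_c-E_Z=(C+X)(1+o(1))$, and the admissible pair can be chosen so that $w=o(C+X)$. At $\sigma^2=1/2N$,*

$$
\Delta_c-E_Z\sim\Big(\frac5{4\sqrt\pi}-e\,{\rm erfc}\,1\Big)\frac1{\sqrt{2N}}\approx\frac{0.196}{\sqrt N}\qquad(N\to\infty). \tag{14}
$$

*Proof.* Minimizing over $d_a$ in the $ab$ block of $V$ gives $V^e(q)(d)\ge4\pi C\,\Phi(\sigma q)\,d_b^2$, where

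$$
\Phi(p)=\frac2{\sqrt\pi}\min_c\int d\kappa\,\frac{e^{-\kappa^2}(c-\kappa^2)^2}{p^2+\kappa^2}
=1+2p^2-\frac{2\sqrt\pi}{\int d\kappa\,e^{-\kappa^2}/(p^2+\kappa^2)} .
$$

The second form shows that $\Phi\to1$ as $p\to0$. The first shows that $\Phi\ge{\rm const}/(1+p^2)$. For each $\theta\in(0,1)$ there is therefore a constant $B$ with $\Phi(p)\ge(1-\theta)e^{-Bp^2}$ for all $p$. It follows that

$$
Q_s(d)=\theta\,G^e(d)+(1-\theta)^2C\,\delta(s-B\sigma^2)\,d_b^2,\qquad y_s=G_{xx}
$$

is admissible. Its second term gives $A_0\ge(1-\theta)^2C-o(\sigma)$.

By Eq. (5), $\lambda_a/\lambda_b$ is the sum of squares of a binomial distribution. Convolution cannot increase such a sum, so $\lambda_a/\lambda_b\le t^2+(1-t)^2\le5/9$ for $1/2\le s\le2$. Equation (13) then bounds $\Omega$ below by a positive multiple of $\theta$, uniformly in $N$ for small $\sigma$.

Next put $s=\sigma^2u$, so that $2G_{xx}ds=\sigma(4\pi)^{-1/2}(1+u)^{-3/2}du$. Since $\binom{N+l}{l}\le(N+1)^l$, we have $\eta/\lambda_x\le\sum_{l\ge1}(\sigma u)^l\to0$ at fixed $u$. Also $\lambda_x^2(1+2s)^{N+1}=(1-t^2)^{N+1}\to1$. Dominated convergence gives

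$$
J_2=X-o(\sigma),\qquad 2J_1=X-o(\sigma),\qquad X=O(\sigma).
$$

Equation (7) implies $W\ge A_0+J_2-J_2^2/2\Omega$. Hence $\Delta_0\ge(1-\theta)^2C+X-o(\sigma)$. Since $\theta$ is arbitrary, the first two claims follow from Theorem 2.

For $\sigma^2=1/2N$ we have $(1+2s)^{-N-1}\to e^{-u}$. This gives $X/\sigma\to\pi^{-1/2}-e\,{\rm erfc}\,1$, and Eq. (14) follows. ∎

In this limit the polarization becomes a step function of the detuning, on the scale of the ring's width. It equals 1 inside the ring and tends to 0 outside. This is the pattern that Ref. [3] inferred from the presence and absence of NMR.

The bounds are also useful at $\nu=6$, where $N=2$, $\sigma^2=1/4$, and $v=1+4s$. Take $Q_s=G^e$ and $y_s=G_{xx}$. The inequality $\binom{l+2}{2}^{1/2}\le1+3l/4$ gives $\eta/\lambda_x\le r=(7s+3s^2)/4$. Thus

$$
A_0=\frac1{2\sqrt\pi}\int F_0\,ds,\qquad 2J_1\ge\frac1{\sqrt\pi}\int F_1\,ds,\qquad J_2\ge\frac1{\sqrt\pi}\int F_2\,ds,
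$$

with the following integrands, whose values are rounded down.

| Integrand | $s=0.05$ | $0.15$ | $0.25$ | $0.35$ |
|---|---|---|---|---|
| $F_0=v^{-5/2}(1+s)^{-2}(1-s)_+^2$ | 0.518 | 0.168 | 0.063 | 0.025 |
| $F_1=v^{-3/2}(1+s)^{-6}(1-2r)_+^2$ | 0.382 | 0.041 | 0 | 0 |
| $F_2=v^{-3/2}(1+s)^{-6}(1-r)_+^2$ | 0.470 | 0.110 | 0.024 | 0.003 |

Each integrand is a product of nonnegative, decreasing, convex functions. It is therefore convex, and the midpoint rule gives a lower bound. We obtain $A_0\ge0.0218$, $2J_1\ge0.0238$, and $J_2\ge0.0342$.

Since $W$ increases with $\Omega$ and $\Omega\ge A\ge A_0$, we have $W\ge(A_0^2+2A_0J_2)^{1/2}>0.044$. The integrals for $C$ and $X$ are elementary. The result is

$$
0.044<\Delta_c-E_Z\le\frac{49-15\pi}{8\sqrt\pi}<0.133 . \tag{15}
$$

For GaAs at 4.55 T, $e^2/\epsilon\ell=9.28$ meV and $E_Z=0.116$ meV. Then $0.52\ {\rm meV}<\Delta_c<1.35\ {\rm meV}$, so the ring is at least 4.5 times as wide as it would be without interactions.

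The tolerance to disorder follows from Eq. (13) and the bounds $\lambda_a\ge1-5s$, $\lambda_b\ge1-s$. The square bracket in Eq. (13) has magnitude at least $(1-11s)_+$ for $m=(1,0)$, and at least $(3/2-11s)_+$ for $m=(1,1)$. On these ranges $G_{aa}\ge0.45$. This gives $U_a\ge0.0136$ and $U_+\ge A_0+0.046$. At the ring center, Eq. (8) then holds with $Z=0$ for every $z$-independent potential of magnitude at most $0.025\,e^2/\epsilon\ell=0.23$ meV.

We now turn to the spin excitations. Wherever Eq. (8) holds with $Z=0$, every neutral state orthogonal to $|F\rangle$ has energy at least $E_Z$. This bound is sharp. Consider the state

$$
(2M)^{-1/2}\sum_{n<M}(a^\dagger_{n\downarrow}a_{n\uparrow}+b^\dagger_{n\downarrow}b_{n\uparrow})|F\rangle,
$$

where $n$ is the guiding-center index. The density $\rho_i(\mathbf q)$ acts on its particle–hole amplitude as $f_i\otimes[\tau_{\mathbf q},\Pi]$, so $\langle H_C\rangle\to0$ by Eq. (12). A potential $\hat\varepsilon$ contributes a multiple of ${\rm tr}\,\Pi[\hat\varepsilon,\Pi]=0$. The spin gap is therefore exactly $E_Z$.

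This state is the familiar long-wavelength spin wave [11], with both subbands precessing together. Theorem 1 adds that no neutral excitation lies below it, whatever its wavelength or number of reversed spins. In particular, no spin-density-wave instability occurs in this region.

A hyperfine flip-flop must exchange the nuclear Zeeman energy, about 0.14 μeV at 4.55 T. This is far below $E_Z$, so the golden-rule relaxation rate at $T=0$ vanishes in this region. Within the model, the relaxation reported in Ref. [3] must involve thermal excitations, carriers away from $\nu=6$, stronger disorder, or the outer part of the ring. Later measurements at $\nu=4$ did find the rate enhanced at a ring edge [12].

The polarization also survives at finite temperature. At the ring center, $\varepsilon_j=0$, the proof of Theorem 1 gives

$$
H\ge\int_Rh(\mathbf R),\qquad h=U(m_a,m_b)+f(X_0)+E_Zk\ge0 .
$$

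Let $z(E_Z)={\rm tr}\,e^{-h/T}$ be the trace over the 16 local states.

**Theorem 4.** *At the ring center and for $T\le E_Z$, the grand-canonical state of a droplet obeys*

$$
\liminf_{M\to\infty}P\ge1-\ln z(E_Z-T).
$$

*Proof.* We use the entropy inequality of Carlen and Lieb [13]. For a state of $n$ fermion modes with entropy $S$, take four-mode subspaces with projections $P_i$ and weights $c_i>0$ such that $\sum_ic_iP_i\le1$. The entropies $S_i$ of the reduced states then satisfy

$$
n\ln2-S\ge\sum_ic_i(4\ln2-S_i).
$$

By continuity, the sums may be replaced by integrals.

Restrict $\mathbf R$ to the disk $R^2/2\le(1-\delta)M$. There the four $l=0$ orbitals lie in the droplet up to a uniformly vanishing error. Replacing them by their normalized projections changes $h(\mathbf R)$ by $o(1)$ in norm. Completeness, $\int_R|j,l{=}0\rangle\langle j,l{=}0|=1$ in each level, then gives $\int_{\rm disk}P_{\mathbf R}\le1+o(1)$. With $n=4M$,

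$$
S\le\int_{\rm disk}S_{\mathbf R}+4\delta M\ln2+o(M),\qquad
\langle H\rangle\ge\int_{\rm disk}\langle h\rangle-o(M).
$$

The Gibbs variational principle gives $S_{\mathbf R}-\langle h\rangle/T\le\ln z$. Letting $\delta\to0$ after $M\to\infty$, the partition function obeys $\ln\Xi\le M\ln z+o(M)$ at every Zeeman energy.

Convexity gives $\langle K\rangle\le\ln\Xi(E_Z-T)-\ln\Xi(E_Z)$. The state $|F\rangle$ gives $\Xi(E_Z)\ge1$. Together these prove the claim. ∎

In the $\nu=6$ example, the triplet levels of $h$ are $0$, $E_Z$, and $2E_Z$. By the estimates above, the other 13 levels are at least $0.0218+E_Z/2$. At 400 mK, $E_Z/T=3.36$ and $0.0218\,e^2/(\epsilon\ell T)>5.8$. Hence

$$
z(E_Z-T)\le1+e^{-2.36}+e^{-4.72}+13e^{-6.98}<1.116 .
$$

The two active levels are therefore at least 89% polarized at the highest temperature at which Ref. [3] reported NMR.

These statements concern the projected model (1). LL mixing is omitted, although $e^2/\epsilon\ell\approx1.2\,\hbar\omega_c$ in the experiment. The numbers use a parabolic well as a model of the gated square well, while Theorems 1, 2, and 4 hold for either shape. At $\nu=6$ the bounds in Eq. (15) still differ by a factor of three, and we have not derived the measured variation of $T_1$ across the ring.

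In conclusion, the four-level Coulomb model has an exactly ferromagnetic ring, widened by interactions, for every well shape. The ferromagnet survives weak bounded disorder and stays highly polarized at the temperatures of the NMR experiment. In its core, the lowest neutral excitation is the collective spin wave at $E_Z$. For parabolic wells, the half-width of the ring is asymptotically the sum of the Zeeman, capacitive, and intersubband exchange energies.

[1] X. C. Zhang, D. R. Faulhaber, and H. W. Jiang, Phys. Rev. Lett. **95**, 216801 (2005).

[2] C. Ellenberger *et al.*, Phys. Rev. B **74**, 195313 (2006).

[3] X. C. Zhang, G. D. Scott, and H. W. Jiang, Phys. Rev. Lett. **98**, 246802 (2007); cond-mat/0610706.

[4] G. F. Giuliani and J. J. Quinn, Phys. Rev. B **31**, 6228 (1985).

[5] V. M. Apalkov and M. E. Portnoi, Phys. Rev. B **65**, 125310 (2002); cond-mat/0111378.

[6] T. Jungwirth and A. H. MacDonald, Phys. Rev. B **63**, 035305 (2000). For two-subband wells, see also X. J. Hao *et al.*, arXiv:0807.0297.

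[7] G. J. Ferreira, H. J. P. Freire, and J. C. Egues, Phys. Rev. Lett. **104**, 066803 (2010).

[8] J. Kang and O. Vafek, Phys. Rev. Lett. **122**, 246401 (2019); C. Repellin, Z. Dong, Y.-H. Zhang, and T. Senthil, Phys. Rev. Lett. **124**, 187601 (2020); S. Becker, L. Lin, and K. D. Stubbs, arXiv:2312.15314.

[9] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995).

[10] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[11] C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).

[12] G. P. Guo *et al.*, Phys. Rev. B **81**, 041306(R) (2010).

[13] E. A. Carlen and E. H. Lieb, Doc. Math. **13**, 553 (2008), Theorem 5.1; arXiv:0808.1060.
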